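\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}

\begin{document}

\title[A short proof of the minimality of the $120$-cell]{A short proof of the minimality of the compact right-angled $120$-cell}
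\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zheng proved, with the help of a computer, that the right-angled $120$-cell has fewer facets than any other compact right-angled polytope in hyperbolic $4$-space. We give a short proof that can be checked by hand. It shows that every other such polytope has at least $135$ facets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A convex polytope in hyperbolic space $\HH^n$ is called \emph{right-angled} when any two adjacent facets are perpendicular. Compact right-angled polytopes are fundamental domains of reflection groups, and they serve as building blocks for closed hyperbolic manifolds. They exist only for $n\le4$~\cite{Vin85,PV05}.

In dimension three they were characterized combinatorially by Pogorelov~\cite{Pog67} and Andreev~\cite{And70}, and the one with the fewest faces is the regular right-angled dodecahedron $D$. No such characterization is known in dimension four. There the basic example is the regular right-angled $120$-cell $Z$, whose facets are copies of $D$, and Potyagailo and Vinberg~\cite{PV05} asked whether $120$ is the least possible number of facets. Kolpakov~\cite{Kol12} solved the corresponding problem for ideal polytopes, where the minimum is attained by the $24$-cell.

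Guo and Zheng~\cite[Theorem~1.1]{GZ26} recently answered the question of Potyagailo and Vinberg, and showed that $Z$ is the only minimizer. They determine which polyhedra can be facets of a polytope with at most $120$ facets, and then dissect such a polytope into copies of $Z$. The first of these steps uses a catalogue of $407906$ triangulations of the sphere and certified numerical realizations of $195$ polyhedra. We give a different proof of their theorem, which needs no classification of facets and yields a slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $P\subset\HH^4$ be a compact right-angled polytope. Then either $P$ is isometric to $Z$, or $P$ has at least $135$ facets. In particular, the least number of facets is $120$, and only $Z$ attains it.
\end{theorem}

As in~\cite{GZ26}, a bound on the number of facets gives bounds on the volume and on the numbers $f_i$ of $i$-dimensional faces. For $Z$ one has $(f_0,f_1,f_2)=(600,1200,720)$ and $\Vol(Z)=136\pi^2/12$.

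\begin{corollary}\label{cor:volume}
If a compact right-angled polytope $P\subset\HH^4$ is not isometric to $Z$, then
\[
 f_0(P)\ge675,\qquad f_1(P)\ge1350,\qquad f_2(P)\ge810,\qquad \Vol(P)\ge\frac{151\pi^2}{12}.
\]
\end{corollary}

\subsection*{Outline of the proof}
Fix a point $o\in P$, and let $A$ be a facet whose hyperplane is farthest from $o$. An angle count shows that all faces of $A$ are pentagons, so $A$ is a copy of $D$. Place a copy of $Z$ so that it shares the facet $A$ with $P$ and lies on the same side of it. The facets of $Z$ form layers around $A$, and the first five layers have $1,12,20,12,30$ members. We show, one layer at a time, that these $75$ facets lie in facet hyperplanes of $P$ (Proposition~\ref{prop:half}). If one of the hyperplanes were missing, then $P$ would have a facet hyperplane farther from $o$ than that of $A$.

We then repeat the argument, taking for $o$ the centre of the $120$-cell just found. If the second $120$-cell is also centred at $o$, it equals $P$. Otherwise at least $60$ of its $75$ hyperplanes are farther from $o$ than all those of the first, and $P$ has at least $75+60$ facets.

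The idea of looking at the facet farthest from a point is due to Nikulin~\cite{Nik80,Nik81}, who used it to bound distances between facets of acute-angled polytopes. Bogachev~\cite{Bog23} applied a variant, with the farthest edge, to compact Coxeter polytopes, including right-angled ones. Our angle count is a version of the familiar argument that the smallest disc in a packing has few neighbours. The way regular pentagons and dodecahedra determine their surroundings is also exploited in~\cite[Sections~5 and~7]{GZ26}. No result from these papers is used below.

\subsection*{The role of the computer}
No computer is needed. The only finite data are the classical coordinates of the $600$-cell and the two rows of Table~\ref{tab:edges}.

\subsection*{Organization}
Section~\ref{sec:prelim} lists the standard facts we use and describes the layers of $Z$. Section~\ref{sec:farthest} studies the farthest facet, and Section~\ref{sec:half} finds the $75$ hyperplanes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:volume} in Section~\ref{sec:consequences}.

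\subsection*{AI disclosure}
The argument and the text were produced by Claude (Anthropic).

\section{Preliminaries}\label{sec:prelim}

\subsection{Right-angled polytopes}
We regard $\HH^4$ as the upper sheet of the hyperboloid $\ip xx=-1$ in $\RR^{4,1}$, where $\ip xy=x_1y_1+\dots+x_4y_4-x_5y_5$. Euclidean inner products are written with a dot. Throughout, $P\subset\HH^4$ is a compact right-angled polytope, and $\cN(P)$ is the set of outward unit normals of its facets, so that
\[
 P=\{x\in\HH^4:\ip xe\le0\text{ for all }e\in\cN(P)\}.
\]
The following facts are standard; see~\cite[Section~3]{Vin85}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The polytope $P$ is simple, and its faces are right-angled.
\item Any two distinct normals $e,e'\in\cN(P)$ satisfy $\ip e{e'}\le0$.
\item If $k$ normals in $\cN(P)$ are pairwise orthogonal, then their facets meet in a face of codimension $k$.
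\end{enumerate}
Each edge of $P$ lies in three facets, and each of its endpoints lies in one more. We say that this fourth facet \emph{closes} the edge at that endpoint. It is perpendicular to the edge, so its outward normal is the unit tangent vector pointing out of the edge.

\subsection{Pentagons and the dodecahedron}
By the Gauss--Bonnet formula, a compact right-angled polygon has at least five sides. Three consecutive side lengths $x,y,z$ of a right-angled pentagon satisfy
\begin{equation}\label{eq:pentagon}
 \cosh y=\coth x\,\coth z ,
\end{equation}
see~\cite[Chapter~2]{Bus92}. Put $\varphi=(1+\sqrt5)/2$. By~\eqref{eq:pentagon}, the side length $\ell$ of the regular right-angled pentagon, which is also the edge length of $D$ and of $Z$, satisfies
\begin{equation}\label{eq:ell}
 \cosh\ell=\sinh^2\ell=\coth^2\ell=\varphi .
\end{equation}

Two combinatorially equivalent compact right-angled polyhedra in $\HH^3$ are isometric, by Andreev's theorem~\cite{And70}. A simple polyhedron with only pentagonal faces is combinatorially a dodecahedron. Hence a compact right-angled polyhedron with only pentagonal faces is isometric to $D$.

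\subsection{The $120$-cell and its layers}
Let $V\subset\RR^4$ consist of the $120$ unit vectors obtained by even permutations of the coordinates from
\[
 (\pm1,0,0,0),\qquad \tfrac12(\pm1,\pm1,\pm1,\pm1),\qquad \tfrac12(\pm\varphi,\pm1,\pm\varphi^{-1},0).
\]
The following description is classical~\cite{Cox73}. The set $V$ is the vertex set of the regular $600$-cell. Two vertices $u,v$ are \emph{adjacent}, that is, joined by an edge, exactly when $u\cdot v=\varphi/2=\cos36^\circ$, and then $|u-v|=\varphi^{-1}$. Moreover, $V$ is the root system $H_4$. Thus $V=-V$, and
\begin{equation}\label{eq:roots}
 v-2(u\cdot v)\,u\in V\qquad\text{for all }u,v\in V.
\end{equation}
Put $u_0=(1,0,0,0)$. The vectors $u\in V$ with $u\cdot u_0\ge0$ form five \emph{layers}:
\begin{center}
\begin{tabular}{lccccc}\toprule
layer&$V_0$&$V_1$&$V_2$&$V_3$&$V_4$\\\midrule
$2\,u\cdot u_0$&$2$&$\varphi$&$1$&$\varphi^{-1}$&$0$\\
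number of vectors&$1$&$12$&$20$&$12$&$30$\\\bottomrule
\end{tabular}
\end{center}
The symmetries of $V$ that fix $u_0$ act transitively on each layer.

Define $r>0$ by $\tanh^2r=\varphi/2$, and put $e_u=(u\cosh r,\sinh r)\in\RR^{4,1}$ for $u\in V$. Then
\begin{equation}\label{eq:gram}
 \ip{e_u}{e_v}=\varphi^2(2\,u\cdot v-\varphi).
\end{equation}
So the $e_u$ are unit vectors, and $e_u\perp e_v$ exactly when $u$ and $v$ are adjacent. The right-angled $120$-cell is
\[
 Z=\{x\in\HH^4:\ip x{e_u}\le0\text{ for all }u\in V\}.
\]
Its centre is $c=(0,0,0,0,1)$ and its inradius is $r$. We write $Z_u$ for the facet with normal $e_u$.

\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item Each $Z_u$ with $u\in V_2$ closes an edge of $Z$ that is closed at its other end by $Z_{u_0}$.
\item If $u\in V_j$ with $j\in\{3,4\}$, then there are $v_1,v_2,w,w'\in V_1\cup\dots\cup V_{j-1}$ such that $Z_u\cap Z_{v_1}\cap Z_{v_2}$ is an edge of $Z$, closed at its two ends by $Z_w$ and $Z_{w'}$.
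\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat one $u$ in each layer.

(i) Take an edge closed by $Z_{u_0}$, and let $Z_u$ close it at the other end. Then $\ip{e_u}{e_{u_0}}=-\cosh\ell=-\varphi$, so $u\in V_2$ by~\eqref{eq:gram}.

(ii) In each row of Table~\ref{tab:edges}, both $\{u,v_1,v_2,w\}$ and $\{u,v_1,v_2,w'\}$ consist of pairwise adjacent vectors. This follows from
\[
 \varphi+1+\varphi^{-1}=1+\varphi^2-\varphi^{-2}=\varphi^{-1}+\varphi^2=2\varphi .
\]
Now apply~(F3) to $Z$. The layer of each vector is given by its first coordinate.
\end{proof}

\begin{table}[ht]
\centering
\caption{The edges in Lemma~\ref{lem:layers}(ii).}\label{tab:edges}
\begin{tabular}{cccc}\toprule
$j$&$2u$&$2v_1,\ 2v_2$&$2w,\ 2w'$\\\midrule
$3$&$(\varphi^{-1},\varphi,1,0)$&$(\varphi,1,\varphi^{-1},0),\ (1,\varphi^{-1},\varphi,0)$&$(1,1,1,\pm1)$\\
$4$&$(0,2,0,0)$&$(1,\varphi,0,\pm\varphi^{-1})$&$(\varphi^{-1},\varphi,\pm1,0)$\\\bottomrule
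\end{tabular}
\end{table}

\section{The facet farthest from a point}\label{sec:farthest}

In this section and the next we fix a point $o\in P$, which may lie on the boundary. Put
\[
 \sigma(e)=-\ip oe\quad(e\in\RR^{4,1}),\qquad M=\max_{e\in\cN(P)}\sigma(e).
\]
For $e\in\cN(P)$, the number $\sigma(e)\ge0$ is the hyperbolic sine of the distance from $o$ to the hyperplane with normal $e$. A facet is \emph{farthest} if its normal satisfies $\sigma(e)=M$.

\subsection{Distant $2$-faces are pentagons}

\begin{lemma}\label{lem:pentagon}
Let $Q$ be the common $2$-face of two facets of $P$ with normals $e,e'$. If $1+\sigma(e)^2+\sigma(e')^2>M^2$, then $Q$ is a pentagon.
\end{lemma}

\begin{proof}
Put $\rho=(1+\sigma(e)^2+\sigma(e')^2)^{1/2}$. The projection of $o$ to the plane of $Q$ is the point
\[
 o'=\rho^{-1}\bigl(o+\sigma(e)\,e+\sigma(e')\,e'\bigr).
\]
Let $n_1,\dots,n_k\in\cN(P)$ be the normals of the facets that cut out the sides of $Q$, in cyclic order. They are orthogonal to $e$ and $e'$. Choose coordinates on $\{e,e'\}^\perp\cong\RR^{2,1}$ with $o'=(0,0,1)$, and write $n_j=(\nu_j\cosh d_j,\sinh d_j)$ with $\nu_j$ a unit vector in $\RR^2$. Then
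\[
 \sinh d_j=-\ip{o'}{n_j}=\sigma(n_j)/\rho\in[0,1),
\]
so $0\le\tanh d_j<1/\sqrt2$. Since $\ip{n_j}{n_{j+1}}=0$, we get
\[
 \nu_j\cdot\nu_{j+1}=\tanh d_j\tanh d_{j+1}<\tfrac12 .
\]
In the Klein model, $Q$ is the Euclidean convex $k$-gon given by the inequalities $y\cdot\nu_j\le\tanh d_j$. Its exterior angles are the angles between $\nu_j$ and $\nu_{j+1}$. They add up to $2\pi$, and each exceeds $\pi/3$. Hence $k<6$, and so $k=5$.
\end{proof}

\begin{corollary}\label{cor:D}
Every farthest facet of $P$ is isometric to $D$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:pentagon} applies to each of its faces, so they are all pentagons.
\end{proof}

\subsection{Comparison with the $120$-cell}\label{subsec:position}
Let $A$ be a farthest facet. By Corollary~\ref{cor:D} we can move $P$ and $o$ by an isometry so that $A=Z_{u_0}$ and the outward normal of $P$ along $A$ is $e_{u_0}$. We call this a \emph{standard position}, and we say that $u\in V$ is \emph{present} if $e_u\in\cN(P)$.

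The vector $u_0$ is present. So is every vector in $V_1$, because in both $P$ and $Z$ the facets adjacent to $A$ pass through the faces of $A$ and are perpendicular to $A$.

Let $R$ be the distance from $o$ to $c$, and write $o=(-\xi\sinh R,\cosh R)$ with $\xi$ a unit vector in $\RR^4$. Then
\begin{equation}\label{eq:affine}
 \sigma(e_u)=a+b\cdot u,\qquad\text{where}\quad a=\cosh R\,\sinh r,\quad b=\xi\sinh R\,\cosh r .
\end{equation}
Since $\coth^2r=2/\varphi<36/25$, we have
\begin{equation}\label{eq:M}
 |b|<\tfrac65\,a\qquad\text{and}\qquad M=a+b\cdot u_0<\tfrac{11}5\,a .
\end{equation}

\begin{lemma}\label{lem:estimates}
In a standard position,
\begin{enumerate}
\item $\sigma(e_u)\ge a$ for $u\in V_0\cup V_1\cup V_2\cup V_3$;
\item $\sigma(e_u)>\frac34M$ for $u\in V_1$;
\item $\sigma(e_u)>0$ for $u\in V_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $v\in V_1$ are present, so $\sigma(e_v)\le M$, that is, $b\cdot v\le b\cdot u_0$. Thus the linear function $v\mapsto b\cdot v$ does not increase along any edge of the $600$-cell starting at $u_0$. By convexity,
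\begin{equation}\label{eq:max}
 b\cdot v\le b\cdot u_0\qquad\text{for all }v\in V.
\end{equation}

(i) By~\eqref{eq:roots} we may take $v=u_0-2(u\cdot u_0)u$ in~\eqref{eq:max}. Since $u\cdot u_0>0$, this gives $b\cdot u\ge0$.

(ii) By~\eqref{eq:roots} we may take $v=2(u\cdot u_0)u_0-u=\varphi u_0-u$. As $b\cdot u_0\ge0$ by~(i), this gives $b\cdot u\ge(\varphi-1)\,b\cdot u_0\ge\frac35\,b\cdot u_0$. Hence, by~\eqref{eq:M},
\[
 \sigma(e_u)-\tfrac34M\ge\tfrac14\,a-\tfrac3{20}\,b\cdot u_0>0 .
\]

(iii) By Lemma~\ref{lem:layers}(ii), $u$ is adjacent to a vector $v$ in an earlier layer. Hence $\sigma(e_u)\ge\sigma(e_v)-|b|\,|u-v|\ge a-|b|/\varphi>0$.
\end{proof}

\section{Half of a $120$-cell}\label{sec:half}

We keep $P$ in a standard position and prove the following.

\begin{proposition}\label{prop:half}
All $75$ vectors in $V_0\cup\dots\cup V_4$ are present.
\end{proposition}

The layers $V_0$ and $V_1$ were treated in Section~\ref{subsec:position}.

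\subsection{The edges leaving the farthest facet}

\begin{lemma}\label{lem:V2}
Every vector in $V_2$ is present.
\end{lemma}

\begin{proof}
For a vertex $p$ of $A$, let $\lambda(p)$ be the length of the edge of $P$ at $p$ that is not contained in $A$. An edge $pp'$ of $A$ lies in two other facets of $P$, with normals $e_u,e_v$, where $u,v\in V_1$. By Lemma~\ref{lem:estimates}(ii), $\sigma(e_u)^2+\sigma(e_v)^2>\frac98M^2$, so these two facets meet in a pentagon, by Lemma~\ref{lem:pentagon}. This pentagon has consecutive sides of lengths $\lambda(p),\ell,\lambda(p')$, and~\eqref{eq:pentagon} gives
\[
 \coth\lambda(p)\,\coth\lambda(p')=\varphi .
\]
Every vertex of $A$ lies on a cycle of five edges. Going around this odd cycle, we get $\coth^2\lambda(p)=\varphi$, so $\lambda(p)=\ell$ by~\eqref{eq:ell}.

The edges of $P$ and of $Z$ that leave $A$ at $p$ therefore have the same direction and the same length. So they coincide, and the facets of $P$ and of $Z$ closing them at the far end have the same normal. By Lemma~\ref{lem:layers}(i), these normals include all $e_u$ with $u\in V_2$.
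\end{proof}

\subsection{A missing facet}
The next lemma shows that if $P$ crosses a facet hyperplane of $Z$ between two common hyperplanes, then it continues for a distance of at least $\ell$ (Figure~\ref{fig:missing}).

\begin{lemma}\label{lem:missing}
Let $pp'$ be an edge of $Z$. Let $n,e_1,e_2$ be the normals of the facets of $Z$ containing it, and let $g,g'$ be the normals of the facets closing it at $p,p'$. Suppose that $e_1,e_2,g,g'\in\cN(P)$ and $n\notin\cN(P)$. Then, after interchanging $(p,g)$ and $(p',g')$ if necessary,
\[
 n\cosh s+p\sinh s\in\cN(P)\qquad\text{for some }s\ge\ell .
\]
\end{lemma}

\begin{proof}
By~(F3), the facets of $P$ with normals $e_1,e_2,g$ meet in an edge. This edge lies on the line $t\mapsto p\cosh t+n\sinh t$. Let $t=s$ be its endpoint with the larger parameter. The facet closing it there has the normal
\[
 h=n\cosh s+p\sinh s .
\]
We have $h\ne g'$, because $\ip hn>0=\ip{g'}n$. So~(F2) gives $0\ge\ip h{g'}=\ip p{g'}\sinh s$. Since $p$ is a vertex of $Z$ outside the facet with normal $g'$, we have $\ip p{g'}<0$, and hence $s\ge0$. Also $s\ne0$, because $n\notin\cN(P)$.

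In the same way, $\cN(P)$ contains $h'=n\cosh s'+p'\sinh s'$ for some $s'>0$. The vectors $n,p,p'$ are linearly independent, so $h\ne h'$. As $\ip p{p'}=-\cosh\ell=-\varphi$, (F2) gives
\[
 0\ge\ip h{h'}=\cosh s\cosh s'-\varphi\sinh s\sinh s'.
\]
Thus $\tanh s\,\tanh s'\ge\varphi^{-1}=\tanh^2\ell$, and one of $s,s'$ is at least $\ell$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,line join=round,every node/.style={font=\footnotesize}]
 \fill[black!12] (0,0)--(0,2)--(-1.6,2)--(-2.4,1)--(-1.6,0)--cycle;
 \draw[dashed] (0,0)--node[right]{$n$}(0,2);
 \draw[thick] (-1.6,2)--(2.8,2)--node[right]{$h$}(2.9,1.3);
 \draw[thick] (-1.6,0)--(1.7,0)--node[below right]{$h'$}(2.1,0.5);
 \draw[dotted] (2.9,1.3)--(2.1,0.5);
 \fill (0,2) circle (1.4pt) node[above]{$p$};
 \fill (0,0) circle (1.4pt) node[below]{$p'$};
 \node[above] at (-0.9,2) {$g$};
 \node[below] at (-0.9,0) {$g'$};
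 \node[above] at (1.4,2) {$s$};
 \node[below] at (0.9,0) {$s'$};
\end{tikzpicture}
\caption{Lemma~\ref{lem:missing}, drawn schematically in the plane orthogonal to $e_1$ and $e_2$. The shaded pentagon is a $2$-face of $Z$. The thick segments are edges of $P$, labelled by their normals in this plane. Two of them pass $p$ and $p'$ and continue for distances $s$ and $s'$.}\label{fig:missing}
\end{figure}

\subsection{Proof of Proposition~\ref{prop:half}}
\begin{proof}
The vectors in $V_0\cup V_1\cup V_2$ are present. Let $j\in\{3,4\}$, assume that all vectors in the layers before $V_j$ are present, and suppose that some $u\in V_j$ is not. Apply Lemma~\ref{lem:missing}, with $n=e_u$, to the edge given by Lemma~\ref{lem:layers}(ii). We obtain a normal $h=n\cosh s+p\sinh s\in\cN(P)$ with $s\ge\ell$.

The vectors $n,e_1,e_2,g,p$ form an orthonormal basis of $\RR^{4,1}$. Expanding $\ip oo=-1$ in this basis gives
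\[
 \sigma(p)^2=1+\sigma(n)^2+\sigma(e_1)^2+\sigma(e_2)^2+\sigma(g)^2>3a^2 ,
\]
where we used Lemma~\ref{lem:estimates}(i) for $e_1,e_2,g$. Here $\sigma(p)>0$, since $o$ and $p$ are points of $\HH^4$, and $\sigma(n)>0$ by Lemma~\ref{lem:estimates}(i) and~(iii). Therefore
\[
 \sigma(h)=\sigma(n)\cosh s+\sigma(p)\sinh s>\sqrt3\,a\sinh\ell=\sqrt{3\varphi}\;a .
\]
Since $3\varphi>4.85>(11/5)^2$, it follows from~\eqref{eq:M} that $\sigma(h)>M$. This contradicts the definition of $M$.
\end{proof}

\begin{corollary}\label{cor:centre}
There is a copy $Z'$ of $Z$ whose centre lies in $P$ and which has at least $75$ outward normals in common with $P$.
\end{corollary}

\begin{proof}
Choose any $o\in P$ and put $P$ in a standard position. By Proposition~\ref{prop:half}, it only remains to show that $c\in P$. Take $u\in V_4$. Then $u$ and $-u$ are present, and $e_u+e_{-u}=2c\sinh r$. By~(F2), $\ip ce\le0$ for every $e\in\cN(P)$ other than $e_{\pm u}$, while $\ip c{e_{\pm u}}=-\sinh r<0$.
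\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Let $Z'$ be as in Corollary~\ref{cor:centre}, and now take $o$ to be its centre. Then $P$ has at least $75$ normals $e$ with
\begin{equation}\label{eq:first}
 \sigma(e)=\sinh r .
\end{equation}
Put $P$ in a standard position with respect to this $o$, and let $R,a,b$ be as in~\eqref{eq:affine}.

Suppose first that $R>0$, so that $a>\sinh r$. By Lemma~\ref{lem:estimates}(i), the $45$ vectors $u\in V_0\cup\dots\cup V_3$ satisfy $\sigma(e_u)\ge a$. The layer $V_4$ consists of $15$ pairs $\pm u$, and $\sigma(e_u)+\sigma(e_{-u})=2a$, so at least $15$ of its vectors satisfy the same inequality. These $60$ vectors are present by Proposition~\ref{prop:half}, and none of the corresponding normals satisfies~\eqref{eq:first}. Hence $P$ has at least $75+60=135$ facets.

Now suppose that $R=0$. Then $o=c$ and $\sigma(e_u)=M$ for all $u\in V$. Let $U$ be the set of present vectors $u$ for which $Z_u$ is a facet of $P$. It contains $u_0$. We claim that if $u\in U$ and $v$ is adjacent to $u$, then $v\in U$. The facet $Z_u$ of $P$ is farthest, so after applying a symmetry of $Z$ we may assume that $u=u_0$ and that $P$ is again in a standard position. The vector $v$ and the twelve vectors adjacent to it make angles of at most $72^\circ$ with $u_0$, so they are present by Proposition~\ref{prop:half}. The facet of $P$ with normal $e_v$ is therefore contained in $Z_v$, and by~(F3) it contains all vertices of $Z_v$. So it equals $Z_v$, which proves the claim.

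The graph of the $600$-cell is connected, so $U=V$. Thus $P$ is contained in $Z$ and contains all vertices of $Z$, and we conclude that $P=Z$.
\end{proof}

\section{Face numbers and volume}\label{sec:consequences}

The passage from facets to the other face numbers follows~\cite[Section~8]{GZ26}.

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
As $P$ is simple, $f_1=2f_0$, and Euler's relation becomes $f_2=f_0+f_3$. Every vertex lies in six $2$-faces and every $2$-face has at least five vertices, so $6f_0\ge5f_2$. Hence
\[
 f_0\ge5f_3,\qquad f_1\ge10f_3,\qquad f_2\ge6f_3 .
\]
The Gauss--Bonnet theorem gives $\Vol(P)=\frac{\pi^2}{12}(f_0-4f_3+16)$, see~\cite[Proposition~3.2]{KP11}, and so $\Vol(P)\ge\frac{\pi^2}{12}(f_3+16)$. It remains to insert $f_3\ge135$.
\end{proof}

\subsection*{Questions}
Guo and Zheng~\cite[Section~8]{GZ26} ask for the second smallest number of facets. The double of $Z$ across a facet has $226$ facets, so by Theorem~\ref{thm:main} this number lies between $135$ and $226$. For ideal right-angled $4$-polytopes, Kolpakov~\cite{Kol26} has shown that the double of the $24$-cell has the second smallest volume.

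\begin{question}
Does every compact right-angled polytope in $\HH^4$ other than $Z$ have at least $226$ facets?
\end{question}

\end{document}
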